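\documentclass[10pt,letterpaper]{amsart}
\numberwithin{equation}{section}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage[headings]{fullpage}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fl}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\title[Kleber's conjecture and its strong form]{Kleber's conjecture in finitely many variables\\ and the failure of its strong form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hodges and Yin proved Kleber's conjecture that the products $s_\lambda s_{\lambda^\vee}$, indexed by unordered complementary pairs in an $a\times b$ rectangle, are linearly independent in the ring of symmetric functions. We show that they are already independent in $a+1$ variables, over any commutative ring, and that this number is optimal for $b\ge2$. Independence in Grassmannian cohomology and for characters of the classical groups follows. We also disprove the strong version of Kleber's conjecture, which asserts that the Schur expansions of these products form a triangular system. It fails for the $15\times22$ rectangle and for rectangles with both sides arbitrarily large.
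\end{abstract}

\maketitle

\section{Introduction}

A family of products of Schur functions determines a matrix of Littlewood--Richardson coefficients through the expansions
\[
s_\alpha s_\beta=\sum_\nu c^\nu_{\alpha,\beta}s_\nu .
\]
One can ask whether this matrix has independent rows, and one can ask whether it is triangular after reordering. The first question involves the values of the coefficients. The second involves only their nonvanishing, which is governed by the Horn inequalities \cite{Kly98,KT99,Ful00}. We consider both questions for the products of rectangularly complementary Schur functions.

For $\lambda\subseteq(b^a)$, write $\lambda^\vee=(b-\lambda_a,\ldots,b-\lambda_1)$, and call the unordered pair $\{\lambda,\lambda^\vee\}$ a \emph{complementary pair}. Kleber \cite{Kle02} made two conjectures about the products $s_\lambda s_{\lambda^\vee}$. The weak version says that they are linearly independent in the ring of symmetric functions. Kleber showed that the self-complementary products enter no relation, and Hodges and Yin \cite{HY26} proved the weak version in full, over every commutative ring. The constituents of these products have at most $2a$ rows, so their theorem amounts to independence in $2a$ variables. Kleber observed that truncations tend to destroy independence \cite[Section~3.4]{Kle02}. Our first theorem finds the exact number of variables required.

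\begin{theorem}\label{thm-variables}
Let $R$ be a nonzero commutative ring, and let $a,b,n\in\ZZ_{>0}$. If $n\ge a+1$, then the polynomials
\[
s_\lambda(x_1,\ldots,x_n)\,s_{\lambda^\vee}(x_1,\ldots,x_n),\qquad \lambda\subseteq(b^a),
\]
indexed by complementary pairs, are linearly independent over $R$. If $n\le a$ and $b\ge2$, they are linearly dependent.
\end{theorem}

The proof does not use the theorem of Hodges and Yin, and so gives a new proof of it. After denominators are cleared, a relation becomes a relation among products of two alternants. Extracting an extreme power of one variable leads to a second family of such products. For that family, the highest and the lowest power of a variable force the coefficients of a relation to be odd under two different reflections. They are then invariant under a translation, and hence zero. Extraction of extreme coefficients from Weyl numerators also underlies Rajan's unique factorization theorem for tensor products \cite{Raj04}. As in \cite{HY26}, the self-complementary terms need separate treatment when $2$ is a zero divisor.

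Hodges and Yin deduced from their theorem the independence of complementary products of Koike--Terada universal characters, which had been asked for in \cite[Section~7.2]{GOY21}. Theorem~\ref{thm-variables} gives the corresponding statement in finite rank, together with a geometric one.

\begin{corollary}\label{cor-consequences}
Each of the following families, indexed by complementary pairs in $(b^a)$, is linearly independent over any commutative ring $R$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The products $\chi_\lambda\chi_{\lambda^\vee}$ of irreducible characters of $Sp_{2n}$, $SO_{2n+1}$, or $SO_{2n}$, for $n\ge a+1$.
\item The products $\sigma_\lambda\sigma_{\lambda^\vee}$ of Schubert classes in $H^*(\operatorname{Gr}(n,n+k);R)$, provided that $n\ge a+1$ and $k\ge2b$, or that $n\ge2a$ and $k\ge b+1$.
\end{enumerate}
\end{corollary}

The strong version of Kleber's conjecture \cite[Section~3]{Kle02} predicts that independence can be read off from the zero pattern alone. Given a set of products, call $s_\nu$ a \emph{witness} for one of them if it occurs in that product and in no other. Start with all the complementary products, delete those that have a witness, and repeat. The strong version asserts that every product is eventually deleted, or equivalently that the matrix of Schur coefficients is triangular in some ordering. Kleber proved this for $a\le2$ and verified it by computer for all rectangles inside $8\times8$ or $7\times9$. The proof in \cite{HY26} takes signed combinations of Schur coefficients and does not decide it. Our second theorem shows that it is false.

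\begin{theorem}\label{thm-strong}
Let $a\ge15$ with $a\equiv3\pmod4$, and let $b\ge8a-98$ be even. There is a nonempty set $\cS$ of complementary pairs in $(b^a)$ such that every Schur function occurring in one of the products
\[
s_\mu s_{\mu^\vee},\qquad \{\mu,\mu^\vee\}\in\cS,
\]
occurs in at least two of them. In particular, the strong version of Kleber's conjecture fails for the $15\times22$ rectangle.
\end{theorem}

No product indexed by $\cS$ can be the first of them to be deleted, so the last sentence follows from the preceding one. By conjugation, the conjecture also fails for the transposed rectangles. We do not claim that $15\times22$ is the smallest counterexample, and we do not determine all the rectangles for which the strong version holds.

The set $\cS$ is explicit. By inequalities of Lam, Postnikov, and Pylyavskyy \cite{LPP07}, one of its products contains all the others, so only that product could have a witness. A witness would make many Horn inequalities tight. We show that a corresponding sum of Hermitian matrices would then split into blocks of size at most two and a small remainder, and that no arrangement of the blocks is possible. The comparison of Schur supports by exchanging elements within a Horn triple is due to Dobrovolska and Pylyavskyy \cite{DP07}. The proof uses no computer calculation.

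\subsection{Outline}

Section~\ref{sec-prelim} sets up alternants and states the results on Horn inequalities and Schur positivity that we use. Section~\ref{sec-variables} proves Theorem~\ref{thm-variables} and Corollary~\ref{cor-consequences}. Section~\ref{sec-box} studies when one box can be moved between the factors of a product without losing a given constituent. Section~\ref{sec-strong} constructs $\cS$ and proves Theorem~\ref{thm-strong}.

\section{Preliminaries}\label{sec-prelim}

Our conventions for symmetric functions are those of \cite[Chapter~I]{Mac95}. Partitions are padded with zeros as needed, $\alpha+\beta$ is the componentwise sum, and $\alpha\cup\beta$ is the partition formed by the parts of $\alpha$ and $\beta$ together.

\subsection{Alternants}

For a set of integers $S=\{s_1<\cdots<s_n\}$, put $\Delta_S=\det(x_i^{s_j})_{1\le i,j\le n}$. A bar denotes the substitution $x_i\mapsto x_i^{-1}$. Expansion along the last row gives
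\begin{equation}\label{eq-laplace}
[x_n^s]\,\Delta_S=(-1)^{\#\{t\in S\,\mid\, t>s\}}\Delta_{S\setminus\{s\}}\qquad(s\in S).
\end{equation}
For $r\in\ZZ$, write $r-S=\{r-s\mid s\in S\}$. Then $\Delta_{r-S}=(-1)^{\binom n2}(x_1\cdots x_n)^r\,\overline{\Delta_S}$, and therefore
\begin{equation}\label{eq-reflect}
\Delta_S\overline{\Delta_T}=\Delta_{r-T}\overline{\Delta_{r-S}}\qquad(|S|=|T|).
\end{equation}

\subsection{The Horn inequalities}

A triple of partitions $(\alpha;\beta\mid\nu)$ is \emph{feasible} if $c^\nu_{\alpha,\beta}>0$. For $I=\{i_1<\cdots<i_r\}$, put $\tau(I)=(i_r-r,\ldots,i_1-1)$ and $\alpha_I=\sum_{i\in I}\alpha_i$. A \emph{Horn triple} is a triple $(I,J,K)$ of $r$-subsets of $\{1,\ldots,n\}$, with $1\le r<n$, such that $(\tau(I);\tau(J)\mid\tau(K))$ is feasible. The following theorem combines work of Klyachko \cite{Kly98} and Knutson--Tao \cite{KT99}; see \cite[Theorems~1, 5, 11, and~12]{Ful00}.

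\begin{theorem}\label{thm-horn}
Let $\alpha,\beta,\nu$ have at most $n$ parts, with $|\nu|=|\alpha|+|\beta|$. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The triple $(\alpha;\beta\mid\nu)$ is feasible.
\item There are Hermitian $n\times n$ matrices $A$, $B$, $C=A+B$ with spectra $\alpha,\beta,\nu$.
\item One has $\nu_K\le\alpha_I+\beta_J$ for every Horn triple $(I,J,K)$.
\end{enumerate}
If $A,B,C$ are as in \textup{(ii)} and a Horn triple is \emph{tight}, meaning that $\nu_K=\alpha_I+\beta_J$, then $A,B,C$ have a common invariant subspace $W$ on which their spectra are $(\alpha_i)_{i\in I}$, $(\beta_j)_{j\in J}$, $(\nu_k)_{k\in K}$.
\end{theorem}

We recall why the spectra on $W$ are as stated. The subspace is a common point of three Schubert varieties for the eigenflags. It has an orthonormal basis whose $t$th vector lies in the span of the first $k_t$ eigenvectors of $C$. Tightness forces the trace of $C$ on $W$ to equal $\nu_K$, so that vector is an eigenvector with eigenvalue $\nu_{k_t}$. The same applies to $A$ and $B$ with the opposite flags.

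We call matrices as in (ii) a \emph{realization}, and regard $\CC^n$ as a module over the algebra generated by $A$ and $B$. It is semisimple, since orthogonal complements of submodules are submodules. Block-diagonal realizations show that the \emph{direct sum} $(\alpha\cup\alpha';\beta\cup\beta'\mid\nu\cup\nu')$ of two feasible triples is feasible.

\begin{lemma}\label{lem-exchange}
Let $(I,J,K)$ be a Horn triple and let $i\in J\setminus I$. For some $j\in I\setminus J$, exchanging $i$ and $j$ between $I$ and $J$ gives a Horn triple $(I',J',K)$.
\end{lemma}

\begin{proof}
By the Jacobi--Trudi identity, $s_{\tau(I)}$ is the maximal minor with row set $I$ of the $n\times r$ matrix $(h_{p-q})$. The Pl\"ucker relation for the index $i$ therefore writes $s_{\tau(I)}s_{\tau(J)}$ as a signed sum of the products $s_{\tau(I')}s_{\tau(J')}$, one for each $j\in I\setminus J$. The constituent $s_{\tau(K)}$ must occur in one of them.
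\end{proof}

\subsection{Schur positivity}

We need two inequalities of Lam, Postnikov, and Pylyavskyy \cite[Theorems~4 and~11]{LPP07}.

\begin{theorem}\label{thm-lpp}
The difference $s_\gamma s_\delta-s_\alpha s_\beta$ is Schur nonnegative in each of the following cases.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\gamma+\delta=\alpha+\beta$, and $\gamma_i-\delta_i\in\{0,1\}$ for all $i$.
\item $\gamma\cup\delta=\alpha\cup\beta$, and $\gamma_1\ge\delta_1\ge\gamma_2\ge\delta_2\ge\cdots$.
\end{enumerate}
\end{theorem}

\section{Independence in \texorpdfstring{$a+1$}{a+1} variables}\label{sec-variables}

This section proves Theorem~\ref{thm-variables} by a simultaneous induction on two families of Laurent polynomials over $R$.

\begin{definition}
For integers $p<q$ and a $k$-subset $L\subset\ZZ\setminus\{p,q\}$, put
\[
D^{p,q}_L=\Delta_{L\cup\{q\}}\,\overline{\Delta_{L\cup\{p\}}}\in R[x_1^{\pm1},\ldots,x_{k+1}^{\pm1}].
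\]
\end{definition}

By \eqref{eq-reflect}, $D^{p,q}_L=D^{p,q}_{p+q-L}$. Each exponent of $x_{k+1}$ in $D^{p,q}_L$ is a difference $s-s'$ with $s\in L\cup\{q\}$ and $s'\in L\cup\{p\}$. Consider the following assertions, each for all $p<q$.
\begin{itemize}[leftmargin=4em]
\item[$\mathrm{In}(k)$:] The $D^{p,q}_L$ are linearly independent when $L$ runs over the $k$-subsets of the open interval $(p,q)$, taken up to the reflection $L\mapsto p+q-L$.
\item[$\mathrm{Out}(k)$:] The $D^{p,q}_L$ are linearly independent when $L$ runs over the $k$-subsets of $(q,\infty)$.
\end{itemize}
Both hold for $k=0$, because $D^{p,q}_\varnothing=x_1^{q-p}$.

\subsection{The inductive steps}

\begin{lemma}\label{lem-out}
For $k\ge1$, $\mathrm{In}(k-1)$ implies $\mathrm{Out}(k)$.
\end{lemma}

\begin{proof}
Suppose that $\sum c_LD^{p,q}_L=0$ is a nontrivial relation, and let $l$ be the largest element of any $L$ with $c_L\ne0$. For a $(k-1)$-subset $K\subset\ZZ$, put $f(K)=c_{K\cup\{l\}}$ if $K\subset(q,l)$, and $f(K)=0$ otherwise. Then $f$ is nonzero and has finite support.

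The largest exponent of $x_{k+1}$ in $D^{p,q}_L$ is $\max L-p$, and the smallest is $q-\max L$. By \eqref{eq-laplace}, the coefficients of $x_{k+1}^{l-p}$ and $x_{k+1}^{q-l}$ in the relation give
\[
\sum_Kf(K)\,\overline{D^{q,l}_K}=0,\qquad \sum_Kf(K)\,D^{p,l}_K=0.
\]
If $k=1$, either equation gives $f(\varnothing)=0$, a contradiction. If $k\ge2$, apply $\mathrm{In}(k-1)$ to the intervals $(q,l)$ and $(p,l)$. It gives
\[
f(q+l-K)=-f(K)=f(p+l-K)
\]
for all $K$. Thus $f$ is invariant under translation by $q-p$. This is impossible for a nonzero finitely supported function on nonempty finite sets.
\end{proof}

\begin{lemma}\label{lem-in}
For $k\ge1$, $\mathrm{Out}(k-1)$ implies $\mathrm{In}(k)$.
\end{lemma}

\begin{proof}
Write $\widehat L=p+q-L$. Suppose that $\sum c_LD^{p,q}_L=0$ is a nontrivial relation, summed over the pairs $\{L,\widehat L\}$, and use the convention $c_{\widehat L}=c_L$. Put
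\[
w(L)=\max\{q-\min L,\ \max L-p\}=w(\widehat L).
\]
Let $t$ be the largest value of $w(L)$ with $c_L\ne0$, and set $m=q-t$. Then $t<q-p$, so $p<m$.

If $w(L)\le t$, the exponent $t$ of $x_{k+1}$ in $D^{p,q}_L$ can arise only as $q-\min L$ or as $\max L-p$. The first occurs when $\min L=m$, and by \eqref{eq-laplace} it contributes $(-1)^{k-1}D^{p,m}_{L\setminus\{m\}}$. The second occurs when $\min\widehat L=m$, and by \eqref{eq-laplace} and \eqref{eq-reflect} it contributes $(-1)^{k-1}D^{p,m}_{\widehat L\setminus\{m\}}$. The coefficient of $x_{k+1}^t$ in the relation therefore gives
\[
\sum_{\min L=m,\ L\ne\widehat L}c_LD^{p,m}_{L\setminus\{m\}}
+\sum_{\min L=m,\ L=\widehat L}2c_LD^{p,m}_{L\setminus\{m\}}=0,
\]
where the sums now run over individual sets $L$. By $\mathrm{Out}(k-1)$, we have $c_L=0$ whenever $w(L)=t$ and $L\ne\widehat L$.

To finish, compare lexicographically leading terms. For $L=\{l_1<\cdots<l_k\}$, the leading term of $D^{p,q}_L$ is
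\[
\pm x_1^{q-p}x_2^{l_k-l_1}x_3^{l_{k-1}-l_2}\cdots x_{k+1}^{l_1-l_k}.
\]
One has $l_k-l_1\le2w(L)-(q-p)$, with equality if $L=\widehat L$. Among the sets with $c_L\ne0$, the largest exponent of $x_2$ is thus attained exactly by those with $w(L)=t$, all of which satisfy $L=\widehat L$. These sets have distinct leading monomials, since $l_{k+1-j}-l_j=p+q-2l_j$. The largest of these monomials appears in the relation with coefficient $\pm c_L\ne0$, a contradiction.
\end{proof}

\subsection{Proof of the independence theorem}

\begin{proof}[Proof of Theorem~\ref{thm-variables}]
Lemmas~\ref{lem-out} and~\ref{lem-in} prove $\mathrm{In}(k)$ for every $k$. Take $n=a+1$, and put $M=a+b+1$. The map $\lambda\mapsto L=\{\lambda_i+a+1-i\mid1\le i\le a\}$ is a bijection from the partitions in $(b^a)$ to the $a$-subsets of $(0,M)$, and it sends $\lambda^\vee$ to $M-L$. The bialternant formula gives
\[
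\Delta_{\{0,\ldots,a\}}^2\,s_\lambda s_{\lambda^\vee}
=\Delta_{L\cup\{0\}}\Delta_{(M-L)\cup\{0\}}
=(-1)^{\binom n2}(x_1\cdots x_n)^M\,\overline{D^{0,M}_L}.
\]
Independence now follows from $\mathrm{In}(a)$. For $n>a+1$, set the extra variables equal to zero.

For $n\le a$, one has $s_\varnothing s_{(b^a)}=s_{(1^a)}s_{((b-1)^a)}$. If $b\ge2$, the two sides belong to different complementary pairs.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-consequences}]
In (i), the character $\chi_\lambda$ is a Laurent polynomial in $x_1,\ldots,x_n$. Its component of largest total degree is $s_\lambda(x_1,\ldots,x_n)$, the character of the $GL_n$-module generated by a highest weight vector. Take the component of degree $ab$ of a relation and apply Theorem~\ref{thm-variables}.

In (ii), suppose that $n\ge a+1$ and $k\ge2b$. The products in Theorem~\ref{thm-variables} lie in the span of the $s_\nu(x_1,\ldots,x_n)$ with $\nu\subseteq(k^n)$, and $s_\nu\mapsto\sigma_\nu$ maps this span isomorphically to the cohomology. The other case follows by conjugating partitions.
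\end{proof}

\section{Moving one box}\label{sec-box}

We now turn to Schur supports. This section shows that an obstructed move of one box forces two small direct summands, and then gives conditions under which a move is allowed.

By Pieri's rule, the triple $(p;q\mid X,Y)$, with one-row factors and $\nu=(X,Y)$, is feasible exactly when
\[
X+Y=p+q,\qquad X\ge\max(p,q),\qquad Y\ge0.
\]
Assume $p+q>0$. We realize such a triple in dimension one if $Y=0$, and in dimension two if $Y>0$. The realization is irreducible unless $Y>0$ and $X=\max(p,q)$. In that exceptional case the triple is the direct sum of $(p;0\mid p,0)$ and $(0;q\mid q,0)$. In every other case we call it an \emph{atom}.

\subsection{Obstructed moves}

Write $\varepsilon_i$ for the $i$th unit vector.

\begin{lemma}\label{lem-split}
Let $(\alpha;\beta\mid\nu)$ be feasible, with all three partitions padded to length $n$, and let $i$ be an index minimizing $\alpha_i-\beta_i$. Suppose that $\alpha+\varepsilon_i$ and $\beta-\varepsilon_i$ are partitions and that $(\alpha+\varepsilon_i;\beta-\varepsilon_i\mid\nu)$ is not feasible. Suppose also that neither $\alpha$ nor $\beta$ has a repeated positive part, except that $\alpha_i$ may occur twice in $\alpha$ and $\beta_i$ may occur twice in $\beta$.

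Then there are $j\ne i$ with $\alpha_j-\beta_j=\alpha_i-\beta_i$, and integers $X,Y$, such that $(\alpha;\beta\mid\nu)$ is the direct sum of the feasible triples
\[
(\alpha_j;\beta_i\mid X,Y),\qquad(\alpha_i;\beta_j\mid X,Y),
\]
and a third feasible triple.
\end{lemma}

\begin{proof}
The move violates the inequality of some Horn triple $(I,J,K)$. By integrality, $i\in J\setminus I$ and this triple is tight for $(\alpha;\beta\mid\nu)$. Take $j$ and $(I',J',K)$ from Lemma~\ref{lem-exchange}. Then
\[
\nu_K\le\alpha_{I'}+\beta_{J'}=\nu_K+(\alpha_i-\beta_i)-(\alpha_j-\beta_j)\le\nu_K.
\]
Thus $\alpha_j-\beta_j=\alpha_i-\beta_i$, and $(I',J',K)$ is also tight. If $\alpha_j=\alpha_i$, then $\beta_j=\beta_i$, and $\alpha+\varepsilon_i$ and $\beta-\varepsilon_i$ could not both be partitions. Hence $\alpha_j\ne\alpha_i$ and $\beta_j\ne\beta_i$.

Choose a realization, and let $W,W'$ be the submodules that Theorem~\ref{thm-horn} attaches to the two tight triples. Write $W\cong W_0\oplus S$ and $W'\cong W_0\oplus S'$, where $S$ and $S'$ have no common irreducible constituent. Comparing multiplicities shows that $S\oplus S'$ is isomorphic to a submodule of $\CC^n$. The matrix $C$ has the same spectrum on $S$ and on $S'$. The spectra of $A$ on $S$ and $S'$ are $\{\alpha_j\}\cup M$ and $\{\alpha_i\}\cup M$, for a common multiset $M$.

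A positive element of $M$ would occur twice in $\alpha$. It would therefore equal $\alpha_i$, and so occur three times, which is excluded. Hence $M$ consists of zeros. In the same way, the spectra of $B$ on $S$ and $S'$ are $\beta_i$ and $\beta_j$, respectively, together with zeros. So $C$ has rank at most two on each, and $S,S'$ realize the displayed triples. The orthogonal complement realizes the third.
\end{proof}

\subsection{Allowed moves}

\begin{definition}\label{def-arrow}
For atoms $u=(p;q\mid X,Y)$ and $w=(p';q'\mid X',Y')$, write $u\to w$ if $Y'<X$ and at least one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Both $p'>p$ and $q'>q$.
\item At least one of $p'>p$, $q'>q$ holds, and $X'<X$.
\item At least one of $p'>p$, $q'>q$ holds, $p'q'>0$, and $p'+q'<p+q$.
\end{enumerate}
\end{definition}

For Hermitian matrices $M',M$, let $N_>(M',M)$ count the pairs $(t',t)$ of an eigenvalue of $M'$ and an eigenvalue of $M$ with $t'>t$, with multiplicity. Define $N_\ge$ similarly. For realizations on spaces $U$ and $W$, put
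\[
e(U,W)=N_>(A_W,A_U)+N_>(B_W,B_U)-N_\ge(C_W,C_U).
\]
This is additive over direct sums in each argument. Up to sign, it is the Euler form from the quiver approach to the Horn problem \cite{DW11}, and part (i) below is the usual argument that non-isomorphic stable objects of equal slope admit no nonzero maps.

\begin{lemma}\label{lem-euler}
The function $e$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $U$ and $W$ are irreducible and not isomorphic, then $e(U,W)\ge0$.
\item If $W$ is the submodule attached to a tight Horn triple, then $e(W,W^\perp)\le0$.
\item If $u\to w$, then $e(u,w)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), consider linear maps $\phi\colon W\to U$. Require the component of $\phi$ from the $t'$-eigenspace of $A_W$ to the $t$-eigenspace of $A_U$ to vanish whenever $t'>t$. Require the same for $B$, and for $C$ require vanishing whenever $t'<t$. These are $\dim U\dim W+e(U,W)$ linear conditions, so $e(U,W)<0$ would give a solution $\phi\ne0$. In eigenbases of $A_U$ and $A_W$,
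\[
\tr\phi^*(A_U\phi-\phi A_W)=\sum(t-t')|\phi_{t,t'}|^2\ge0.
\]
The corresponding trace for $B$ is nonnegative, and that for $C$ is nonpositive. Since $C=A+B$, all three vanish. Hence $\phi$ intertwines both $A$ and $B$, contrary to Schur's lemma.

For (ii), note that $|\tau(I)|$ counts the pairs $i'<i$ with $i\in I$ and $i'\notin I$. Therefore
\[
N_>(A_{W^\perp},A_W)\le|\tau(I)|,\qquad N_>(B_{W^\perp},B_W)\le|\tau(J)|,\qquad N_\ge(C_{W^\perp},C_W)\ge|\tau(K)|.
\]
Now use $|\tau(I)|+|\tau(J)|=|\tau(K)|$.

For (iii), the definition and the inequality $Y'<X$ give
\[
e(u,w)=\one_{p'>p}+\one_{q'>q}-\one_{X'\ge X}+\one_{Y>0}\bigl(\one_{p'>0}+\one_{q'>0}-\one_{X'\ge Y}-\one_{Y'\ge Y}\bigr).
\]
The last term is nonnegative, since $p'q'=0$ forces $Y'=0$. This settles cases (a) and (b). In case (c), either $X'<X$, which is case (b), or $Y'<Y$, and then the last term is at least one.
\end{proof}

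\begin{lemma}\label{lem-transfer}
Let $u_0\to u_1\to\cdots\to u_r$ be atoms with direct sum $(\alpha;\beta\mid\nu)$, and suppose that neither $\alpha$ nor $\beta$ has a repeated positive part. Let $\alpha_i>0$ be the part of $\alpha$ contributed by $u_0$, and let $\beta_j>0$ be the part of $\beta$ contributed by $u_r$. Then $(\alpha-\varepsilon_i;\beta+\varepsilon_j\mid\nu)$ is feasible.
\end{lemma}

\begin{proof}
Use the block-diagonal realization, whose irreducible summands are pairwise non-isomorphic. If the conclusion fails, there is a tight Horn triple with $i\in I$ and $j\notin J$. Its submodule $W$ is a sum of some of the atoms, including $u_0$ and excluding $u_r$. For some $t$, we then have $u_{t-1}\subseteq W$ and $u_t\subseteq W^\perp$. Parts (i) and (iii) of Lemma~\ref{lem-euler} give $e(W,W^\perp)\ge e(u_{t-1},u_t)>0$, contradicting part (ii).
\end{proof}

One further move may involve repeated parts, so we check it directly.

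\begin{lemma}\label{lem-tableau}
If $(q;p\mid X,Y)$ is feasible and $q\le z\le p<X$, then $\bigl((z+1,q);(p,z-1)\mid(X,z,z,Y)\bigr)$ is feasible.
\end{lemma}

\begin{proof}
Put $t=X-p=q-Y$, so that $1\le t\le q\le z$. Fill the four rows of $(X,z,z,Y)/(p,z-1)$ with
\[
1^t,\qquad 1,\qquad 1^{z-t}2^t,\qquad 2^{q-t}.
\]
The columns increase strictly, because the third row ends in a $2$ and $q-t\le z-t$. The reading word $1^{t+1}2^t1^{z-t}2^{q-t}$ is a lattice word of content $(z+1,q)$.
\end{proof}

\section{The strong conjecture}\label{sec-strong}

This section proves Theorem~\ref{thm-strong}. Write $a=2k+11$ and $b=2z$, and put $v=z-4k+2$. The hypotheses say that $k\ge2$ is even and $v\ge4k-3$.

We describe a pair of partitions $(\alpha,\beta)$ by its \emph{rows} $(\alpha_i,\beta_i)$. A row $(x,x-1)$ is a \emph{step}, written $[x]$, and a row $(y,y)$ with $y>0$ is a \emph{flat}, written $\fl y$. The \emph{mirror images} of $[x]$ and $\fl y$ are $[b+1-x]$ and $\fl{b-y}$. Take the \emph{lower rows}
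\[
[1],\quad\fl2,\quad[4],\quad\fl v,\quad[v+2],\ [v+4],\ \ldots,\ [v+2k],\quad[z],
\]
the \emph{central flat} $\fl z$, and the mirror images of the lower rows, called the \emph{upper rows}. Listed in decreasing order, these $a$ rows form a complementary pair $(\lambda,\lambda^\vee)$. The only number that appears in two different rows is $z$. Each half contains $m=k+3$ steps, and $m$ is odd. Define
\[
\cS=\bigl\{\{\mu,\mu^\vee\}\ \big|\ \mu+\mu^\vee=\lambda+\lambda^\vee\ \text{ or }\ \mu\cup\mu^\vee=\lambda\cup\lambda^\vee\bigr\}.
\]

\begin{example}
For the $15\times22$ rectangle, $k=2$, $v=5$, $z=11$, and
\begin{align*}
\lambda&=(22,20,19,17,16,14,12,11,11,9,7,5,4,2,1),\\
\lambda^\vee&=(21,20,18,17,15,13,11,11,10,8,6,5,3,2,0).
\end{align*}
\end{example}

By Theorem~\ref{thm-lpp}, every constituent of a product indexed by $\cS$ occurs in $s_\lambda s_{\lambda^\vee}$. If Theorem~\ref{thm-strong} fails for this set, there is therefore a partition $\nu$ such that
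\begin{equation}\label{eq-witness}
\text{$\{\lambda,\lambda^\vee\}$ is the only pair $\{\mu,\mu^\vee\}\in\cS$ for which $(\mu;\mu^\vee\mid\nu)$ is feasible.}
\end{equation}
We fix such a $\nu$ for the rest of the section and derive a contradiction.

To \emph{reverse} the step $[x]$ is to replace it by $(x-1,x)$, and to \emph{spread} the flat $\fl y$ is to replace it by $(y+1,y-1)$. Reversing a nonempty proper set of steps closed under mirror images gives another pair in $\cS$. So does spreading a nonempty set of flats closed under mirror images. By \eqref{eq-witness}, neither operation preserves feasibility.

\subsection{Decomposition of a witness}

\begin{lemma}\label{lem-decomposition}
The triple $(\lambda;\lambda^\vee\mid\nu)$ is a direct sum of feasible pieces of the following kinds, with each row belonging to exactly one piece.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \emph{Step links}: for two steps $[x],[x']$ with $x>x'$, summands $(x;x'-1\mid X,Y)$ and $(x';x-1\mid X,Y)$. Here necessarily $X\ge x$.
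\item \emph{Flat links}: for two flats $\fl y,\fl{y'}$ with $y>y'$, summands $(y;y'\mid X,Y)$ and $(y';y\mid X,Y)$ with $X>y$.
\item \emph{Anchors}: for one flat $\fl y$, the summands $(y;0\mid y,0)$ and $(0;y\mid y,0)$.
\item One possibly empty \emph{remainder}, whose rows are called \emph{free}. The central flat is not free. The remainder stays feasible when any set of its steps is reversed, and also when any set of its flats is spread.
\end{enumerate}
The pair $(X,Y)$ depends on the link.
\end{lemma}

\begin{proof}
Spreading the central flat destroys feasibility, so Lemma~\ref{lem-split} applies to that row. The row $j$ is a zero row or another flat. A zero row gives an anchor. Another flat gives a flat link, unless $X$ equals the larger of the two entries, in which case the summands split into two anchors. Remove these pieces and take the rest as a provisional remainder.

Suppose that spreading some set of flats makes the remainder infeasible. Spread them one at a time, and stop just before feasibility is first lost. Neither partition has a repeated positive part at that stage. Lemma~\ref{lem-split} pairs the next flat with an unspread flat or a zero row, and so splits off a flat link or anchors. The third triple is feasible with some of its flats spread. By Theorem~\ref{thm-lpp}(i), it is also feasible with none of them spread, and it becomes the new remainder.

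Suppose instead that reversing some set of steps makes the remainder infeasible. Argue in the same way with the two partitions interchanged, leaving $[z]$ and $[z+1]$ until last if they are to be reversed. A repeated positive part can be present before a move only when one of these two steps has been reversed and the other is about to be. The repeated part is then the entry $z$ of the row being moved, as Lemma~\ref{lem-split} permits. The lemma pairs the next step with an unreversed step and splits off a step link. Theorem~\ref{thm-lpp}(i) again supplies a new remainder.

Each repetition removes a row, so the process ends with a remainder satisfying (iv).
\end{proof}

Fix such a decomposition. Let $G$ be the graph whose vertices are the $m$ mirror pairs of steps, with an edge for each step link. Let $H$ be the graph whose vertices are the three mirror classes of flats and a vertex $\infty$, with an edge for each flat link and an edge to $\infty$ for each anchor.

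\begin{lemma}\label{lem-connected}
The graphs $G$ and $H$ are connected.
\end{lemma}

\begin{proof}
Reversing both steps of a link amounts to interchanging the two factors in each of its summands, which preserves feasibility. Free steps may be reversed at will. We may therefore reverse all the steps in a component of $G$. By \eqref{eq-witness}, that component is all of $G$.

Spreading both flats of a link preserves feasibility, because $X>y$. Free flats may be spread at will. If a component of $H$ did not contain $\infty$, we could spread all its flats, contradicting \eqref{eq-witness}.
\end{proof}

\subsection{A forced link}

The next lemma uses the pairs in $\cS$ that have the same union as $\{\lambda,\lambda^\vee\}$.

\begin{lemma}\label{lem-forced}
The central flat is anchored, and $[1]$ is linked to $[z]$.
\end{lemma}

\begin{proof}
Call the entries of $\lambda$ \emph{red} and those of $\lambda^\vee$ \emph{blue}. We may exchange the two colors in any summand of a link or anchor, or in any free step, without losing feasibility. Suppose that after some such exchanges the entry $b$ is still red, and that
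\begin{equation}\label{eq-balance}
\#\{\text{red entries equal to }t\}=\#\{\text{blue entries equal to }b-t\}\qquad(0<t<b).
\end{equation}
Each color then has $a-1$ entries strictly between $0$ and $b$, so the resulting partitions are complementary and form a pair in $\cS$. By \eqref{eq-witness}, the red partition must still be $\lambda$.

Form a graph on the $4m$ entries of the steps. These are distinct numbers, apart from a red entry $z_{\mathrm r}$ in $[z]$ and a blue entry $z_{\mathrm b}$ in $[z+1]$, both equal to $z$. Draw a solid edge between the two entries of each summand of a step link, and between the two entries of each free step. Draw a dashed edge between $t$ and $b-t$ for $t\notin\{0,z,b\}$. Every edge joins opposite colors. Every vertex has one solid edge, and every vertex other than $0,z_{\mathrm r},z_{\mathrm b},b$ has one dashed edge.

The component $P$ of $z_{\mathrm r}$ is thus a path that begins and ends with a solid edge. Its length is odd, so its other end is blue, and is $z_{\mathrm b}$ or $0$. Exchange the colors along $P$. This leaves $b$ red and preserves \eqref{eq-balance} for $t\ne z$.

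If $P$ ends at $z_{\mathrm b}$, then \eqref{eq-balance} also holds for $t=z$. The red partition must be unchanged, so $P$ has no interior vertex. Then $[z]$ is linked to its mirror image $[z+1]$. This makes their pair a component of $G$, contrary to Lemma~\ref{lem-connected}.

Hence $P$ ends at $0$, and we now have one red and three blue entries equal to $z$. Choose a path in $H$ from the central flat to $\infty$. In the piece belonging to its first edge, exchange the colors in the summand containing the blue $z$. This restores \eqref{eq-balance} at $z$. If the piece is a link to $\fl y$, the exchange also turns a red $y$ blue. The next edge of the path then uses the row $\fl{b-y}$, and in its piece we exchange the colors in the summand containing the blue $b-y$. This restores \eqref{eq-balance} at $y$ and $b-y$. Continue along the path. The last edge is an anchor, whose exchange affects no further positive entry, so at the end \eqref{eq-balance} holds for all $t$.

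The red partition must again be $\lambda$. But an interior vertex of $P$ would have changed color, and an intermediate flat $\fl y$ would have two blue entries. Thus both paths consist of a single edge. The central flat is anchored, and $(z;0\mid X,Y)$ is a summand of a link, which joins $[z]$ to $[1]$.
\end{proof}

\begin{lemma}\label{lem-tree}
No link joins a lower row to an upper row. The graph $G$ is a tree, and each half contains exactly one free step.
\end{lemma}

\begin{proof}
A link between the halves has a summand $(q;p\mid X,Y)$ with $q\le z\le p<X$. Apply Lemma~\ref{lem-tableau} to this summand together with the anchor of the central flat. It shows that spreading the central flat preserves feasibility, contrary to \eqref{eq-witness}.

Since $m$ is odd, each half now has at least one free step. So $G$ has at most $m-1$ edges. As $G$ is connected, it is a tree and there are exactly two free steps.
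\end{proof}

\subsection{Cutting a link}

Let $[x]$ be one of the steps of a link. Delete the corresponding edge from the tree $G$, and let $D$ be the component containing $[x]$. Reverse every step in $D$ except $[x]$ itself. As in the proof of Lemma~\ref{lem-connected}, all the pieces remain feasible. The link containing $[x]$, the flat links, and the anchors are unchanged, while other step links may have the factors in their summands interchanged.

Suppose that there is now a chain of atoms as in Lemma~\ref{lem-transfer}, taken from these pieces, running from the atom that contains the red entry $x$ to the atom that contains the blue entry $x-1$. Then $[x]$ can be reversed as well. All the steps in $D$, and no others, have then been reversed, contradicting \eqref{eq-witness}. We say that such a chain \emph{cuts} $[x]$; no such chain can exist. In each chain below, the absence of repeated positive parts is visible from the entries.

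\begin{lemma}\label{lem-anchor}
If $[x]$ is linked to $[x']$ and $x'<y<x-1$, then $\fl y$ is not an anchored flat.
\end{lemma}

\begin{proof}
Otherwise, consider
\[
(x;x'-1\mid X,Y)\to(0;y\mid y,0)\to(x';x-1\mid X,Y).
\]
If the first triple is not an atom, then $X=x$ and we replace it by its summand $(x;0\mid x,0)$. The last triple is an atom because $X\ge x$. The first arrow holds by Definition~\ref{def-arrow}(b), as $x'-1<y<X$. The second holds by (a), as $Y\le x'-1<y$. This chain cuts $[x]$, which is impossible.
\end{proof}

\begin{lemma}\label{lem-flat-link}
The flats $\fl2$ and $\fl v$ are linked.
\end{lemma}

\begin{proof}
Neither is anchored, by Lemmas~\ref{lem-forced} and~\ref{lem-anchor}. If both upper flats $\fl{b-2}$ and $\fl{b-v}$ were anchored, Lemma~\ref{lem-anchor} would force both $[b]$ and $[b-3]$ to be free, contrary to Lemma~\ref{lem-tree}. The central flat belongs to no link and $H$ is connected. Hence exactly one upper flat is anchored, and some link joins the two noncentral mirror classes. This link lies within one half. It cannot use the anchored upper flat, so it lies in the lower half.
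\end{proof}

\subsection{Proof of the counterexample theorem}

\begin{proof}[Proof of Theorem~\ref{thm-strong}]
By Lemma~\ref{lem-flat-link}, the decomposition contains an atom
\[
u=(v;2\mid X,Y),\qquad v<X\le v+2,\quad Y\le1.
\]
By Lemma~\ref{lem-tree}, the lower half has $(m-1)/2\ge2$ step links. One joins $[1]$ to $[z]$. Let another join $[x']$ to $[x]$, with $4\le x'<x\le v+2k$, and denote its two parts of $\nu$ by $X',Y'$.

\smallskip\noindent\textit{Case 1.} $x'=4$. Then $x\ge v+2$ and $Y'\le3$. Consider
\[
(4;x-1\mid X',Y')\to u\to(x;3\mid X',Y'),
\]
with the last triple replaced by its summand $(0;3\mid3,0)$ if it is not an atom. The first arrow holds by Definition~\ref{def-arrow}(c), since $v>4$ and $v+2<x+3$. The second holds by (a), or by (b) after the replacement. This chain cuts $[4]$, a contradiction.

\smallskip\noindent\textit{Case 2.} $x'\ge v+2$. We cut $[z]$. The link containing it consists of the atoms
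\[
u_0=(z;0\mid z,0),\qquad u_1=(1;z-1\mid z,0).
\]
After the preliminary reversals, the other link contains an atom $w=(p;q\mid X',Y')$, where $(p,q)$ is $(x',x-1)$ or $(x-1,x')$. In both cases $v<p,q<z-1$. Since $z=v+4k-2\le2v+1$, we also have
\[
z<2v+5\le p+q\le2v+4k-3<z+v.
\]
In particular, $w\to u_1$ by Definition~\ref{def-arrow}(c).

If $X'<z$, then $u_0\to w$ by (b), and the chain $u_0\to w\to u_1$ cuts $[z]$. If $X'\ge z$, then $Y'=p+q-X'<v<X$, so $u\to w$ by (a). Moreover, $u_0\to u$ by (b), since $X\le v+2<z$. The chain $u_0\to u\to w\to u_1$ then cuts $[z]$.

\smallskip
Both cases are impossible, so no partition $\nu$ satisfies \eqref{eq-witness}. Every constituent of a product indexed by $\cS$ therefore occurs in at least two such products.
\end{proof}

\end{document}
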